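\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainresult}{Main Result}

\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}[1]{\langle #1\rangle}

\title{The Price of Stochastic-Dominance Truthfulness\\ in Black-Box Mechanism Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The meta-rounding framework of Lavi and Swamy turns an LP-based algorithm for a packing problem into a mechanism with the same guarantee, provided that bidders are risk neutral. Hoefer, Kesselheim and V\"ocking made truth-telling optimal for every attitude towards risk, at the cost of a logarithmic factor. We determine the optimal cost. For packing LPs with $m$ resource constraints and non-negative payments, it is $\Theta(\log m/\log\log m)$ relative to the LP guarantee. The upper bound is attained in polynomial time. The lower bound holds for every black-box mechanism with up to $\exp(m^{1/3})$ queries. Up to a factor $\log\log\log m$, it persists if only risk-averse bidders have to be truthful. We also show that, without subsidies, every black-box reduction from Bayesian mechanism design to algorithm design for risk-averse bidders loses a factor polynomial in the number of bidders.
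\end{abstract}

\section{Introduction}

General methods for turning algorithms into truthful mechanisms usually work by offering lotteries. The best-known example is the framework of Lavi and Swamy~\cite{LS}. It runs VCG on a linear relaxation, scales the solution down by a factor $\alpha$, and implements the result exactly as a distribution over feasible allocations. All it needs is an algorithm that always achieves a $1/\alpha$ fraction of the LP value. Bayesian reductions~\cite{HL,HKM,BH,DHKN} follow a similar pattern, with the other bidders' types as a further source of randomness.

These mechanisms are truthful for bidders who maximize their expected payoff, and other bidders may have reason to lie. Suppose a bidder values one outcome at $100$ and another at $10$. If she is honest, she gets the first with probability $1/5$. If she conceals her interest in it, she gets the second for sure. Honesty is better in expectation, but a cautious bidder will prefer the lie.

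A designer rarely knows how cautious the bidders are. It is therefore natural to require that the payoff from telling the truth \emph{stochastically dominates} the payoff from any lie. First-order dominance covers every non-decreasing utility for money, and second-order dominance covers the concave ones.

Two general ways of achieving this are known. Dughmi and Peres~\cite{DP} obtain second-order dominance without changing the allocation, by insuring each bidder against the lottery. As they point out, the seller may then have to pay the bidders. Hoefer, Kesselheim and V\"ocking~\cite{HKV} extend meta-rounding to first-order dominance and give up a logarithmic factor of the welfare. To our knowledge, it has remained open whether such a loss is necessary. This is the question we answer: \emph{How much welfare must a black-box mechanism without subsidies give up in order to be truthful for unknown risk attitudes?}

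Throughout, a bidder's payment lies between zero and her reported value for what she receives. Welfare is the sum of the bidders' values. Bidders report their valuations but not their attitudes towards risk.

\subsection{Our Contribution}

We consider packing LPs with $m$ resource constraints. An \emph{$\alpha$-verifier} is an algorithm that, for any non-negative objective, returns a feasible allocation worth at least a $1/\alpha$ fraction of the LP optimum. We first show that a sublogarithmic loss is enough.

\begin{mainresult}\label{mr:upper}
For every packing LP with an $\alpha$-verifier, there is a polynomial-time mechanism that is truthful in first-order stochastic dominance and obtains an $\Omega\bigl(\frac{\log\log m}{\alpha\log m}\bigr)$ fraction of the LP optimum.
\end{mainresult}

The main contribution of the paper is a matching lower bound.

\begin{mainresult}\label{mr:lower}
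No black-box mechanism with at most $\exp(m^{1/3})$ queries to the verifier improves on Main Result~\ref{mr:upper} by more than a constant factor. If only second-order dominance is required, the possible improvement is at most a factor $O(\log\log\log m)$.
\end{mainresult}

The lower bound rests on a structural fact about a single bidder. Consider a bidder who cares slightly about getting some outcome in a set $J$, and much more about getting one in a subset $I\subseteq J$. If she is very cautious, she maximizes the probability of $J$. If she is risk neutral, she essentially maximizes the probability of $I$. One lottery has to be optimal for both purposes, and this forces winning probabilities to be \emph{submodular} in the set of acceptable outcomes.

The argument compares bidders whose values are on different scales, so submodularity holds only up to a change of scale. We apply it $\log k$ times and use a potential function to keep the errors from accumulating. The conclusion is that a mechanism that serves flexible, $k$-minded bidders well must also serve single-minded bidders with high values well. In our instances there is no room for that.

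The same fact limits Bayesian reductions, where the benchmark is the welfare of the given algorithm.

\begin{mainresult}\label{mr:bayes}
Every black-box transformation of algorithms into Bayesian mechanisms that are truthful for risk-averse bidders, and that makes at most $\exp(\sqrt n/2)$ queries, loses a factor $\Omega(n^{1/40})$ of the welfare. This holds for $n$ i.i.d.\ bidders and downward-closed feasibility constraints.
\end{mainresult}

The lower bounds are unconditional and place no limit on computation other than the number of queries. They concern black-box methods, so they do not exclude better mechanisms for particular problems. Main Result~\ref{mr:lower} measures welfare against the LP guarantee. Section~\ref{sec:lower} explains why a query lower bound has to do so. For second-order dominance, we leave the remaining factor $\log\log\log m$ open.

\subsection{Related Work}

Meta-rounding is due to Carr and Vempala~\cite{CV} and was brought to mechanism design in~\cite{LS}. Its use for stochastic dominance is due to~\cite{HKV}, which is the work closest to ours. That paper also shows that in binary single-parameter domains, every allocation rule that is implementable in expectation is implementable in stochastic dominance. Our lower bounds accordingly use multi-dimensional valuations.

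The lossless transformations known for multi-dimensional types rely on unrestricted transfers. The insurance payments of~\cite{DP}, which are related to those of Es\H{o} and Fut\'o~\cite{EF}, flow in both directions. Pomatto, Strack and Tamuz~\cite{PST} obtain first-order dominance in Bayesian settings by adding independent noise to the transfers. Our results show that no black-box replacement for these constructions exists when payments lie between zero and the bid. Revenue maximization with risk-averse buyers~\cite{MR,FHH} is a separate line of work.

Universal truthfulness implies first-order dominance, so our lower bounds apply to it as well. Dobzinski and Dughmi~\cite{DD} separate it from truthfulness in expectation in a variant of multi-unit auctions. For special valuation classes, universally truthful mechanisms can lose much less than our general bound. For example, Rubinstein and Singla~\cite{RS} achieve $O(\log\log m)$ for XOS bidders.

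Our mechanism is built from known ingredients. Multiplicative price updates that oversell resources go back to~\cite{BGN,KV}, their analysis for randomly arriving bidders to~\cite{DJSW,AD}, and estimating the optimum from a sample to~\cite{DNS}. We use a large update factor and stop selling once a revenue target is met.

For risk-neutral bidders with finite type spaces, Bayesian reductions lose an arbitrarily small amount of welfare with polynomially many queries~\cite{HKM,BH,DHKN}. Lower bounds are known for dominant-strategy reductions~\cite{CIL,PS} and for very large type spaces~\cite{GLT}. From~\cite{CIL,GLT} we take the observation that a black-box mechanism can only safely output allocations it has seen. The link between submodularity and optimizing along a chain of sets is classical~\cite{Edm}.

\section{Preliminaries}

\subsection{Setting}

There are $n$ bidders. Bidder $i$ has a finite set of options and receives one of them or nothing. Her valuation $v_i$ assigns a non-negative value to each option, and the value of nothing is zero. There are $m$ resources, and option $o$ of bidder $i$ uses a fraction $c_{e,i,o}\in[0,1]$ of resource $e$. The \emph{packing LP} has the feasible region
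\[
P=\Bigl\{x\ge0:\ \sum_{i,o}c_{e,i,o}\,x_{i,o}\le1\ \ \forall e\in[m],\quad \sum_o x_{i,o}\le1\ \ \forall i\Bigr\}.
\]
For a weight vector $w\ge0$, let $\LP(w)=\max_{x\in P}w\cdot x$. All numerical input is rational and given explicitly.

We identify allocations with $0/1$ vectors. The feasible allocations form a set $\mathcal F\subseteq P$ that is closed under dropping bidders. An \emph{$\alpha$-verifier} maps each $w\ge0$ to some $z\in\mathcal F$ with $w\cdot z\ge\LP(w)/\alpha$. We use the following decomposition.

\begin{lemma}[\cite{CV,LS}]\label{lem:meta}
Given $x\in P$ and oracle access to an $\alpha$-verifier, one can compute in polynomial time a distribution over $\mathcal F$ whose mean is exactly $x/\alpha$.
\end{lemma}

A \emph{black-box mechanism} knows $P$ and $\alpha$ but learns about $\mathcal F$ only by querying the verifier. Each of its runs uses finitely many random bits. It must always output an element of $\mathcal F$, whatever $\mathcal F$ and the verifier are. The mechanism of~\cite{LS} is of this kind and has expected welfare $\LP(v)/\alpha$.

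\subsection{Solution Concepts}

A mechanism maps reports to a random allocation and random payments. We always require that, in every realization, a bidder's payment $p_i$ lies between $0$ and her reported value for the option she receives. Her \emph{payoff} $u_i$ is her true value for this option minus $p_i$. The welfare $\SW$ is the sum of the bidders' values.

\begin{definition}
A mechanism is \emph{SD1-truthful} if, for all reports of the other bidders and every non-decreasing $h\colon\mathbb R\to\mathbb R$, reporting the truth maximizes $\E[h(u_i)]$. It is \emph{SD2-truthful} if this holds for every non-decreasing concave $h$.
\end{definition}

In the \emph{Bayesian} versions of these notions, valuations are drawn independently from known distributions. The expectation is then also taken over the other bidders' valuations, which they report truthfully. SD1 implies SD2, and each notion implies its Bayesian version. We prove the upper bound for SD1 and all lower bounds for the Bayesian notions.

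\section{A Sublogarithmic Loss Suffices (Main Result~\ref{mr:upper})}\label{sec:upper}

Assume $m\ge16$, adding vacuous constraints if necessary. Let $\kappa=\lceil\ln m\rceil$, and let $\beta$ be the least integer with $\kappa^\beta\ge m^3$. Then $\beta=O(\log m/\log\log m)$.

\begin{theorem}\label{thm:upper}
There is a polynomial-time SD1-truthful black-box mechanism with $\E[\SW]\ge\LP(v)/(288\,\alpha\beta)$ for every valuation profile $v$.
\end{theorem}

The mechanism first lets bidders choose \emph{tentative} options at posted prices. These choices may use each resource up to $\beta$ times. It then serves every bidder with the same fixed probability, so the remaining risk does not depend on her report.

In detail, add bidders with zero valuations until $3$ divides $n$. Run one of the following two procedures, each with probability $1/2$.
\begin{enumerate}
\item[(A)] Rank the bidders by their largest reported value, breaking ties by index. The first bidder tentatively gets her favorite option. Its price is the largest value reported by anybody else.
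\item[(B)] Order the bidders uniformly at random. Let $Z$ be $1/12$ times the LP optimum for the first $n/3$ bidders, and set $\omega_e=1$ for all resources $e$. Approach the next $n/3$ bidders in order, and \emph{close} the sale as soon as the prices of the chosen options sum to at least $Z$. While the sale is open, resource $e$ costs $Z\omega_e/\sum_{e'}\omega_{e'}$ per unit. The current bidder $i$ tentatively gets an option $o$, or nothing, that maximizes reported value minus price. Then each $\omega_e$ is multiplied by $1+(\kappa-1)c_{e,i,o}$.
\end{enumerate}
Let $z$ be the tentative allocation. Apply Lemma~\ref{lem:meta} to $z/\beta$ and draw an allocation from the resulting distribution. A bidder pays the price of her tentative option if she receives it, and nothing otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The running time is clearly polynomial. We check feasibility, truthfulness and welfare in turn.

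\begin{claim}
For all reports, $z/\beta\in P$.
\end{claim}
\begin{proof}
This is immediate in (A), and in (B) if $Z=0$. Otherwise, a choice with price $\pi$ multiplies $\sum_e\omega_e$ by $1+(\kappa-1)\pi/Z$. No option costs more than $Z$, so the prices of all chosen options sum to less than $2Z$. At the end, therefore, $\sum_e\omega_e\le m\exp(2(\kappa-1))\le m^3$. We have $1+(\kappa-1)c\ge\kappa^c$ for $c\in[0,1]$. Hence a resource with total usage $\ell$ satisfies $\kappa^\ell\le\omega_e\le m^3$, which gives $\ell\le\beta$.
\end{proof}

\begin{claim}
The mechanism is SD1-truthful.
\end{claim}
\begin{proof}
Fix the procedure, the order and the other bidders' reports. Bidder $i$ then faces a menu of priced options, possibly empty, that does not depend on her report. Reporting the truth selects an entry with the largest payoff $u^*\ge0$, where choosing nothing has payoff $0$. Any other report selects an entry with payoff $u'\le u^*$. In both cases the entry is realized with probability exactly $1/(\alpha\beta)$, and the payoff is $0$ otherwise. So the truth maximizes $\E[h(u_i)]$ for every non-decreasing $h$.
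\end{proof}

\begin{claim}
In one of the two procedures, $\E[v\cdot z]\ge\LP(v)/144$.
\end{claim}
\begin{proof}
Write $\LP=\LP(v)>0$. Let $y$ be an optimal LP solution and $\ell_i=\sum_o y_{i,o}v_i(o)$. If some $\ell_i$ exceeds $\LP/32$, then (A) achieves at least $\LP/32$. So assume $\ell_i\le\LP/32$ for all $i$, and consider (B).

The sum of the $\ell_i$ over a random third of the bidders has mean $\LP/3$ and variance at most $\frac29\sum_i\ell_i^2\le\LP^2/144$. By Chebyshev's inequality, it is below $\LP/6$ with probability at most $1/4$. Let $\mathcal G$ be the event that both the first and the last third have sum at least $\LP/6$. Then $\Pr[\mathcal G]\ge1/2$. We always have $Z\le\LP/12$, and on $\mathcal G$ we have $Z\ge\LP/72$.

Fix a position $t$ in the middle third and condition on the bidders in positions $1,\dots,t-1$. Suppose that the sale is open and that the $\ell_i$ of the remaining bidders sum to at least $\LP/6$. Let $\pi_i(o)$ be the current price of option $o$ of bidder $i$. If $i$ comes next, her tentative payoff is at least $\sum_o y_{i,o}(v_i(o)-\pi_i(o))$. The resource prices sum to $Z$ and $y\in P$. So these lower bounds, summed over the remaining bidders, total at least $\LP/6-Z\ge\LP/12$. The next bidder is uniform among at most $n$ remaining ones, so her expected tentative payoff is at least $\LP/(12n)$.

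The supposition holds at all $n/3$ positions if $\mathcal G$ occurs and the sale never closes. Tentative payoffs are never negative, so their expected sum is at least $\Pr[\mathcal G,\text{ never closes}]\cdot\LP/36$. The expected sum of the prices is at least $\Pr[\mathcal G,\text{ closes}]\cdot\LP/72$. Since $v\cdot z$ is the sum of these two quantities, $\E[v\cdot z]\ge\Pr[\mathcal G]\cdot\LP/72\ge\LP/144$.
\end{proof}

Each procedure is run with probability $1/2$, and each tentative option is realized with probability $1/(\alpha\beta)$. The theorem follows.
\end{proof}

\section{Stochastic Dominance Forces Submodularity}\label{sec:structure}

This section develops the tool behind both lower bounds. Let $k=2^\rho$ with an integer $\rho\ge2$, and let $M=k^4$. The options of a bidder are the non-empty sets $S\subseteq[M]$ of \emph{symbols}, and $S=\emptyset$ stands for nothing. For a family $\mathcal J$ of non-empty sets, let
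\[
\up{\mathcal J}=\{S\subseteq[M]: J\subseteq S\text{ for some }J\in\mathcal J\}.
\]
We abbreviate $\up{\{\{a\}\}}$ by $\up a$.

We treat both notions of truthfulness together, using the following parameters:
\begin{align*}
\text{SD1:}&\quad K=2,\quad \theta=1;\\
\text{SD2:}&\quad K=2L,\quad \theta=1-1/L,\quad\text{for an integer }L\ge2\text{ chosen later}.
\end{align*}
Let $R=2K^{3\rho}$. The domain $\mathcal V$ consists of all valuations $\lambda\one_{\up{\mathcal J}}+\Lambda\one_{\up{\mathcal I}}$ with $|\mathcal J|,|\mathcal I|\le k$ and integers $\lambda,\Lambda\ge0$ such that $\lambda+\Lambda\le R$. This is a finite set.

From one bidder's point of view, a mechanism is a \emph{menu}. It assigns to each report $r\in\mathcal V$ a distribution of pairs $(S,p)$ with $0\le p\le r(S)$. We write $\Pr_r$ and $\E_r$ for this distribution. Fix a menu that is SD1- or SD2-truthful on $\mathcal V$. Let $\win(A,\lambda)=\Pr_{\lambda\one_A}[S\in A]$ be the probability that a bidder with value $\lambda$ for the outcomes in $A$ gets one of them.

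\begin{theorem}\label{thm:single}
Let $\mathcal P$ be a uniformly random partition of $[M]$ into $k$ blocks of size $k^3$, and let $a$ be a uniformly random symbol. Then
\[
\E\bigl[\win(\up{\mathcal P},1)\bigr]\ \le\ 6\,\theta^{-\rho}\;\E\bigl[\win(\up a,R)\bigr].
\]
\end{theorem}

No such bound holds for risk-neutral bidders. Let a bidder name any partition into $k$ such blocks, and give her a uniformly random block for free. This is truthful in expectation, and the two expectations in the theorem are $1$ and $1/k$.

To prove the theorem, we measure how likely a bidder can make an outcome in $A$ when prices are of order $\lambda$. Define
\[
f(A,\lambda)=
\begin{cases}
\max_{r\in\mathcal V}\ \Pr_r[S\in A,\ p<\lambda]&\text{for SD1},\\[2pt]
\max_{r\in\mathcal V}\ \E_r[\one_A(S)-p/\lambda]&\text{for SD2}.
\end{cases}
\]
This function is non-decreasing in $A$ and in $\lambda$. It is non-negative because the zero report pays nothing.

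\begin{lemma}\label{lem:win}
Let $A=\up{\mathcal J}$ with $|\mathcal J|\le k$. Then $f(A,R)\le\win(A,R)$ and $\win(A,1)\le2f(A,2)$.
\end{lemma}
\begin{proof}
Consider the valuation $R\one_A$. In the SD1 case, some report gives it a positive payoff with probability $f(A,R)$, so the truth does so with at least this probability. A positive payoff requires $S\in A$. In the SD2 case, some report gives it expected payoff $Rf(A,R)$, while the truth gives at most $R\cdot\win(A,R)$.

For the second inequality, use the report $\one_A$ in the definition of $f(A,2)$. It always pays $p\le\one_A(S)$.
\end{proof}

The next lemma is the submodularity property. It is the place where risk attitudes matter.

\begin{lemma}\label{lem:submodular}
Let $X=\up{\mathcal X}$, $Y=\up{\mathcal Y}$ and $I=\up{\mathcal I}$, where $|\mathcal X|+|\mathcal Y|\le k$, $|\mathcal I|\le k$ and $I\subseteq X\cap Y$. For every positive integer $\lambda$ with $K\lambda\le R$,
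\[
\theta f(X\cup Y,\lambda)+f(I,\lambda)\ \le\ f(X,K\lambda)+f(Y,K\lambda).
\]
\end{lemma}
\begin{proof}
Let $J=X\cup Y$ and $\Lambda=K\lambda/2$. Consider the valuation $v=\lambda\one_J+\Lambda\one_I\in\mathcal V$ with payoff $u=v(S)-p$. Note that $\one_J+\one_I\le\one_X+\one_Y$ pointwise.

\emph{SD1.} Here $\Lambda=\lambda$. By using the report that attains $f(J,\lambda)$, the bidder gets $u>0$ with probability at least $f(J,\lambda)$. By using the one that attains $f(I,\lambda)$, she gets $u>\lambda$ with probability at least $f(I,\lambda)$. The truth must match both probabilities. Now $u>0$ implies $S\in J$ and $p<2\lambda$. Since $p\ge0$, the event $u>\lambda$ implies $S\in I$ and $p<2\lambda$. Therefore
\begin{align*}
f(J,\lambda)+f(I,\lambda)
&\le\Pr\nolimits_v[S\in J,\,p<2\lambda]+\Pr\nolimits_v[S\in I,\,p<2\lambda]\\
&\le\Pr\nolimits_v[S\in X,\,p<2\lambda]+\Pr\nolimits_v[S\in Y,\,p<2\lambda]
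\ \le\ f(X,2\lambda)+f(Y,2\lambda).
\end{align*}

\emph{SD2.} Here $\Lambda=L\lambda$. Write $x_A=\Pr_v[S\in A]$ and $\bar p=\E_v[p]$. First take the concave utility $h(u)=\min\{u,\lambda\}$. For every $S$ and every $p\ge0$,
\[
\lambda\one_J(S)-p\ \le\ h(v(S)-p)\ \le\ \lambda\one_J(S).
\]
Comparing the truth with the report that attains $f(J,\lambda)$ gives $x_J\ge f(J,\lambda)$.

Next take $h(u)=u$ and compare the truth with the report that attains $f(I,\Lambda)$. This gives $\lambda x_J+\Lambda x_I-\bar p\ge\Lambda f(I,\Lambda)\ge\Lambda f(I,\lambda)$, that is, $x_I-\bar p/\Lambda\ge f(I,\lambda)-x_J/L$.

Finally, use the report $v$ in the definitions of $f(X,2\Lambda)$ and $f(Y,2\Lambda)$:
\begin{align*}
f(X,2\Lambda)+f(Y,2\Lambda)&\ge x_X+x_Y-\bar p/\Lambda\ \ge\ x_J+x_I-\bar p/\Lambda\\
&\ge(1-1/L)\,x_J+f(I,\lambda)\ \ge\ \theta f(J,\lambda)+f(I,\lambda).\qedhere
\end{align*}
\end{proof}

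We now move from $k$ acceptable sets to a single one by halving their number $\rho$ times. In each step, the sets shrink and the price scale grows, both by constant powers of $2$ and $K$.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
For $0\le t\le3\rho$, let $s_t=2^{3\rho-t}$ and $\lambda_t=2K^t$. For $0\le j\le\rho$, define
\[
g_j(t)=\E\bigl[f(\up{\mathcal J},\lambda_t)\bigr],
\]
where $\mathcal J$ is a uniformly random family of $2^j$ disjoint sets of size $s_t$. Such families exist because $2^js_t\le k^4$. Replacing each set by a random half of it only enlarges $\up{\mathcal J}$, so $g_j$ is non-decreasing in $t$. By Lemma~\ref{lem:win}, it suffices to show $g_\rho(0)\le3\theta^{-\rho}g_0(3\rho)$.

\begin{claim}\label{cl:rec}
For $j<\rho$ and $t<3\rho$, we have $\theta g_{j+1}(t)\le2g_j(t+1)-g_j(t)$.
\end{claim}
\begin{proof}
Draw disjoint sets $J_l,J_l'$ of size $s_{t+1}$ for $l=1,\dots,2^j$, uniformly at random. Apply Lemma~\ref{lem:submodular} with $\lambda=\lambda_t$, $\mathcal X=\{J_l\}_l$, $\mathcal Y=\{J_l'\}_l$ and $\mathcal I=\{J_l\cup J_l'\}_l$, and take expectations. The right-hand side becomes $2g_j(t+1)$. The family $\mathcal I$ consists of $2^j$ random sets of size $s_t$, so it contributes $g_j(t)$. The family $\mathcal X\cup\mathcal Y$ consists of $2^{j+1}$ random sets of size $s_{t+1}<s_t$. By monotonicity it contributes at least $\theta g_{j+1}(t)$.
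\end{proof}

Using only $g_j(t)\ge0$ in this recurrence would lose a factor of two per step. A weighted sum over $t$ avoids the loss. Let $q=(\sqrt5-1)/2$, so that $1+q+q^2=2$ and $2q-1=q^3$. With $T_j=3(\rho-j)$, set
\[
\Phi_j=\sum_{t=0}^{T_j}q^{T_j-t}g_j(t).
\]

\begin{claim}
For $j<\rho$, we have $\theta\Phi_{j+1}\le\Phi_j$.
\end{claim}
\begin{proof}
Let $T=T_{j+1}=T_j-3$. By Claim~\ref{cl:rec} and $g_j(0)\ge0$,
\[
\theta\Phi_{j+1}\le\sum_{t=0}^Tq^{T-t}\bigl(2g_j(t+1)-g_j(t)\bigr)\le2g_j(T+1)+(2q-1)\sum_{t=1}^Tq^{T-t}g_j(t).
\]
Since $g_j$ is non-decreasing, $2g_j(T+1)\le q^2g_j(T+1)+q\,g_j(T+2)+g_j(T+3)$. Together with $2q-1=q^3$, this bounds the right-hand side by $\sum_{t=1}^{T+3}q^{T+3-t}g_j(t)\le\Phi_j$.
\end{proof}

It follows that $\theta^\rho g_\rho(0)=\theta^\rho\Phi_\rho\le\Phi_0\le g_0(3\rho)/(1-q)\le3g_0(3\rho)$.
\end{proof}

We apply the theorem to the following distribution $\mathcal D$, whose support is all of $\mathcal V$.
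\begin{itemize}
\item With probability $1/R$, the bidder is \emph{high}. Her valuation is $R\one_{\up a}$ for a uniformly random symbol $a$.
\item With probability $(kR)^{-2}$, she is \emph{auxiliary}. Her valuation is uniform on $\mathcal V$.
\item Otherwise, and hence with probability at least $1/2$, she is \emph{low}. Her valuation is $\one_{\up{\mathcal P}}$ for a random partition $\mathcal P$ as in Theorem~\ref{thm:single}.
\end{itemize}
These labels are used only in the analysis. For an allocation $z=(S_1,\dots,S_n)$, let $H(z)$ be the number of high bidders $i$ whose symbol $a_i$ lies in $S_i$.

\begin{corollary}\label{cor:welfare}
Let $n$ bidders be drawn independently from $\mathcal D$. If $z$ is the output of a mechanism that is Bayesian SD1- or SD2-truthful, then, with the corresponding parameters,
\[
\E[\SW]\ \le\ 7\,\theta^{-\rho}R\cdot\E[H(z)]+\frac{n}{k^2R}.
\]
\end{corollary}
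\begin{proof}
Averaging over the other bidders gives a truthful menu for each bidder $i$. Let $b_i$ be her probability of getting her symbol, given that she is high. Then $\E[H(z)]=\sum_ib_i/R$. The high bidders contribute $\sum_ib_i$ to the expected welfare. By Theorem~\ref{thm:single}, the low bidders contribute at most $6\theta^{-\rho}\sum_ib_i$. The auxiliary bidders contribute at most $nR/(kR)^2$.
\end{proof}

\section{A Matching Lower Bound (Main Result~\ref{mr:lower})}\label{sec:lower}

By Corollary~\ref{cor:welfare}, high welfare requires serving many high bidders. We now construct an LP with room for all low bidders but only for a $1/k$ fraction of the high ones. We also construct a verifier that practically never serves more high bidders than its share of this room.

\begin{theorem}\label{thm:lower}
For all sufficiently large $m$, there are a packing LP with $m$ resources and at most $m$ bidders, a factor $\alpha$, and a distribution of i.i.d.\ valuations with the following property. For every Bayesian SD1-truthful black-box mechanism that makes at most $\exp(m^{1/3})$ queries, there are a feasible set and an $\alpha$-verifier for which
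\[
\E[\SW]\ \le\ O\Bigl(\frac{\log\log m}{\log m}\Bigr)\cdot\frac{\E[\LP(v)]}{\alpha}.
\]
The same statement holds for Bayesian SD2-truthful mechanisms with the factor $O\bigl(\frac{\log\log m\,\cdot\,\log\log\log m}{\log m}\bigr)$.
\end{theorem}

The LPs in the proof have $\exp(\mathrm{polylog}\,m)$ variables, so the query bound is superpolynomial in their size.

\begin{proof}
A \emph{group} consists of $N=kR$ bidders with the options of Section~\ref{sec:structure}. For every set $B$ of $k$ bidders in the group and every map $\sigma\colon B\to[M]$, there is a resource with the constraint
\[
\sum_{i\in B}\ \sum_{S\ni\sigma(i)}x_{i,S}\le1.
\]
A group thus has at most $(NM)^k=(k^5R)^k$ resources. The LP consists of $G$ disjoint groups, where $G\ge10N^2$ is fixed below. We draw the $n=GN$ valuations independently from $\mathcal D$ and set $\alpha=2N$.

\begin{claim}\label{cl:lp}
We have $\E[\LP(v)]\ge n/2$. If a group has $d$ high bidders, then every $x\in P$ satisfies $\sum_i\sum_{S\ni a_i}x_{i,S}\le1+d/k$, where $i$ ranges over these bidders.
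\end{claim}
\begin{proof}
Give each low bidder each block of her partition with weight $1/k$. Every symbol lies in exactly one block, so each of the $k$ bidders in a constraint contributes at most $1/k$. This solution is feasible, and its value is the number of low bidders.

For the second statement, split the high bidders into $\lceil d/k\rceil$ sets of size at most $k$. Each set can be extended to a set $B$ whose constraint has $\sigma(i)=a_i$ for its high members.
\end{proof}

Any allocation that serves at most one bidder per group lies in $P$. All our verifiers return such allocations. We say that $z'$ \emph{covers} $z$ if $S_i\subseteq S_i'$ for all $i$. The feasible set belonging to a verifier consists of the allocations covered by one of its possible answers.

We choose the verifier at random, independently for each of the countably many weight vectors $w$. Fix $w$ and an optimal LP solution $x$ for it. Let $W_g$ be the value of $x$ in group $g$, and let $W=\sum_gW_g=\LP(w)$. The best single pair $(i,S)$ of group $g$ has weight between $W_g/N$ and $W_g$. Consider the following experiment.
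\begin{itemize}
\item In each of the $8N$ groups with the largest $W_g$, select the best pair.
\item In every other group, independently, select the pair $(i,S)$ with probability $x_{i,S}/N$, and select nothing with the remaining probability.
\end{itemize}
The total weight has mean at least $W/N$. Each group of the second kind has $W_g\le W/(8N)$ and contributes variance at most $W_g^2/N$. So the total variance is at most $W^2/(8N^2)$. By Chebyshev's inequality, the total weight is at least $W/(2N)$ with probability at least $1/2$. The answer to $w$ is drawn from the experiment conditioned on this event. Every realization is thus an $\alpha$-verifier.

\begin{claim}\label{cl:covered}
With any such verifier, the output of a black-box mechanism either serves at most one bidder or is covered by one of the answers it has received.
\end{claim}
\begin{proof}
Suppose that some run outputs an allocation $z$ that serves two bidders $i\neq i'$ and is not covered by any answer received. Define a second verifier that agrees with the first on the queries of this run. On every other $w$, it selects the best pair in each group and then drops whichever of $i$ and $i'$ contributes less weight. This keeps weight at least $\LP(w)/(2N)$, so it is an $\alpha$-verifier. None of its answers covers $z$. With this verifier the same run occurs with positive probability, and its output is infeasible.
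\end{proof}

\begin{claim}\label{cl:few}
If the mechanism makes at most $Q$ queries and $\ln Q\le G/N$, then for some realization of the verifier its output satisfies $\E[H(z)]\le6G/N$.
\end{claim}
\begin{proof}
Fix the valuations, their labels and the mechanism's random bits. Let $d_g$ be the number of high bidders in group $g$, and let $\mu=\sum_g(1+d_g/k)/N$. Consider any query. In the unconditioned experiment, $H$ is at most $8N$ plus a sum of independent Bernoulli variables. By Claim~\ref{cl:lp}, the mean of this sum is at most $\mu$. The conditioning increases the expectation of a non-negative variable by at most a factor of two. So the answer $z'$ satisfies
\[
\E\bigl[e^{H(z')}\bigr]\le2\exp\bigl(8N+(e-1)\mu\bigr)\le2\exp(8N+2\mu).
\]
Answers to distinct queries are independent. The bound therefore holds for each new query, conditioned on the earlier answers. Summing over the queries and applying Jensen's inequality, the largest value of $H$ among the answers has expectation at most $\ln(2Q)+8N+2\mu$.

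By Claim~\ref{cl:covered}, $H(z)$ exceeds this largest value by at most one. Since $\E[d_g]=N/R=k$, we have $\E[\mu]=2G/N$. Averaging over the valuations, the random bits and the verifier gives
\[
\E[H(z)]\le1+\ln2+\ln Q+8N+4G/N\le6G/N,
\]
where we used $1+\ln2+8N\le10N\le G/N$. Some fixed verifier does at most as well as this average.
\end{proof}

For this verifier, Corollary~\ref{cor:welfare} with $N=kR$ and $n=GN$ yields $\E[\SW]\le43\,\theta^{-\rho}G/k$. By Claim~\ref{cl:lp}, $\E[\LP(v)]/\alpha\ge G/4$. Hence
\[
\E[\SW]\ \le\ \frac{172}{k\,\theta^\rho}\cdot\frac{\E[\LP(v)]}{\alpha}.
\]

It remains to choose the parameters. For SD2, take $L=\rho$, so that $\theta^\rho\ge1/4$. Let $k$ be the largest power of two with $(k^5R)^k\le\sqrt m$, and let $G=\lfloor\sqrt m\rfloor$. There are at most $m$ resources, and we add vacuous ones to reach exactly $m$. Since $N\le m^{1/8}$, for large $m$ we have $G\ge10N^2$, $G/N\ge m^{1/3}$ and $n\le m$.

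For SD1, $R=2k^3$, and so $k=\Theta(\log m/\log\log m)$. For SD2, $R=2(2\rho)^{3\rho}$ gives $\log R=\Theta(\log k\cdot\log\log k)$, and so $k=\Theta(\log m/(\log\log m\cdot\log\log\log m))$.
\end{proof}

The loss is not caused by rounding. Take a single group and require only that the \emph{expected} allocation lies in $P$. For risk-neutral bidders, fractional VCG then achieves $\E[\LP(v)]\ge kR/2$. By Claim~\ref{cl:lp}, however, $\E[H(z)]\le2$. Corollary~\ref{cor:welfare} therefore limits every mechanism that is truthful in stochastic dominance to welfare $15\,\theta^{-\rho}R$, regardless of computation or queries.

We also note why the benchmark in Theorem~\ref{thm:lower} is the LP value. With unlimited computation, a mechanism could run VCG over the integral points of $P$ and apply Lemma~\ref{lem:meta} to the result. This is SD1-truthful and $\alpha$-approximates the best integral allocation with polynomially many queries. A lower bound against the integral optimum would thus need a computational assumption.

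\section{Bayesian Reductions Lose a Polynomial Factor (Main Result~\ref{mr:bayes})}\label{sec:bayes}

We now turn to a model without an LP. A \emph{transformation} knows the prior and has oracle access to an algorithm $\mathcal A$ that maps valuation profiles to feasible allocations. It knows that the feasible set is downward closed, and nothing else about it. For every such feasible set and algorithm, it has to output feasible allocations and to be Bayesian truthful. Its goal is to preserve the expected welfare of $\mathcal A$.

\begin{theorem}\label{thm:bayes}
For every power of two $k\ge4$, there is a finitely supported distribution $\mathcal D$ such that the following holds for every number $n$ of bidders drawn independently from $\mathcal D$. For every Bayesian SD2-truthful transformation with at most $\exp(n/(2k^{10}))$ queries, there are a downward-closed feasible set and an algorithm $\mathcal A$ for which the transformation obtains at most a $44/\sqrt k$ fraction of the expected welfare of $\mathcal A$.
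\end{theorem}

\begin{proof}
Use the distribution $\mathcal D$ of Section~\ref{sec:structure} with $L=4$. Then $R=2k^9$ and $\theta^{-\rho}=(4/3)^\rho\le\sqrt k$.

We choose $\mathcal A$ at random, independently for each profile. Every bidder whose valuation has the form $\one_{\up{\mathcal P}}$, for a partition $\mathcal P$ into $k$ blocks of size $k^3$, receives an independent uniformly random block of $\mathcal P$. All other bidders receive nothing. The feasible allocations are those covered by some output of $\mathcal A$. Every realization of $\mathcal A$ satisfies all low bidders, so its expected welfare is at least $n/2$.

The output $z$ of the transformation is empty or covered by an answer it has received. Otherwise it would be infeasible for the algorithm that agrees with $\mathcal A$ on the queried profiles and allocates nothing elsewhere.

Fix the true valuations and their labels, and let $d$ be the number of high bidders. Whatever profile is queried, each high bidder receives her true symbol with probability at most $1/k$, independently of the others. So the answer $z'$ to a new query satisfies $\E[e^{H(z')}]\le\exp(2d/k)$. Let $Q$ be the number of queries allowed, so that $\ln Q\le n/(kR)$. Arguing as in Claim~\ref{cl:few}, and using $\E[d]=n/R$, we find a realization of $\mathcal A$ with
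\[
\E[H(z)]\ \le\ \ln Q+\frac{2n}{kR}\ \le\ \frac{3n}{kR}.
\]
Corollary~\ref{cor:welfare} now gives $\E[\SW]\le21n/\sqrt k+n/(k^2R)\le22n/\sqrt k$.
\end{proof}

Main Result~\ref{mr:bayes} follows by letting $k$ be the largest power of two with $k\le n^{1/20}$. For fixed $k$, the type space does not depend on $n$, so the known reductions for risk-neutral bidders need only polynomially many queries. For risk-averse bidders without subsidies, even $\exp(\Omega_k(n))$ queries leave a loss of $\sqrt k/44$.

\end{document}
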